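# Section functions of algebraic degree at most five characterize ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the parallel section function of a compact $C^1$ domain in $\mathbb R^n$ is one analytic branch of an algebraic function, for a set of directions of Hausdorff dimension greater than $n-2$. We prove that the domain is an ellipsoid if this function has degree at most five, or has nilpotent Galois group, or if $n$ is odd. Degree six occurs for non-ellipsoids in every even dimension. We also prove, for all convex bodies, Agranovsky's conjecture that only ellipsoids have a section function with a polynomial power. Finally, we extend the Hilbert transform characterization of Agranovsky, Koldobsky, Ryabogin and Yaskin to all bounded measurable sets.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a bounded measurable set of positive volume. Let $h$ be the support function of the convex hull of the support of $\chi_K\,dx$. For $\xi\in S^{n-1}$ put
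$$A_\xi(t)=\operatorname{vol}_{n-1}(K\cap\{x\cdot\xi=t\}),\qquad I_\xi=(a(\xi),b(\xi))=(-h(-\xi),h(\xi)).$$
The Hilbert transform is $\mathcal Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(s)}{t-s}\,ds$. Identities for $A_\xi$ and $\mathcal HA_\xi$ are meant almost everywhere. For an ellipsoid,
$$A_\xi(t)=c(\xi)\big((b-t)(t-a)\big)^{(n-1)/2}\quad\text{on }I_\xi.\tag{1}$$

### Known results

* Koldobsky, Merkurjev and Yaskin [KMY], following Agranovsky [A1], proved that a $C^\infty$ convex body with polynomial $A_\xi$ is an ellipsoid and that $n$ is odd. Boman gave another approach, through the moment conditions for the Radon transform; see [B] and [ABKVY, §7].
* Agranovsky, Koldobsky, Ryabogin and Yaskin [AKRY] treated $C^\infty$ convex bodies for even $n$. Such a body is an ellipsoid if $A_\xi=Pq^{\pm1/2}$ for all $\xi$, with $P$ polynomial and $q$ quadratic in $t$. Equivalently, it is an ellipsoid if all $\mathcal HA_\xi$ are polynomials of bounded degree on $I_\xi$.
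* Agranovsky [A3] conjectured that $K$ is an ellipsoid whenever some power $A_\xi^m$ is a polynomial in $t$. In [A4] he proved this for $C^\infty$ strictly convex bodies, assuming in addition that the boundary is semialgebraic or that the relation is also polynomial in $\xi$.
* Shan [S] solved Arnold's problem for smooth convex bodies. He proved that, for odd $n$, a convex body with $C^\infty$ semialgebraic boundary is an ellipsoid if $A_\xi(t)$ is algebraic jointly in $(\xi,t)$.

### New results

Call a direction $\xi$ **algebraic** if $A_\xi$ agrees on $I_\xi$ with a real-analytic function that is algebraic over $\mathbb C(t)$. Let $d(\xi)$ and $G(\xi)$ be the degree and Galois group of its minimal polynomial over $\mathbb C(t)$. For a $C^\infty$ convex body, any nontrivial polynomial relation $\Psi(t,A_\xi(t))=0$ makes $\xi$ algebraic, because $C^\infty$ semialgebraic functions are analytic [BCR, Prop. 8.1.8].

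Call a subset of $S^{n-1}$ **large** if its Hausdorff dimension exceeds $n-2$. Every set of positive measure is large. Below, nothing is assumed about how the equations depend on $\xi$.

**Theorem A.** *Let $K$ be a compact domain with $C^1$ boundary, not necessarily convex. The following are equivalent.*

1. *$K$ is an ellipsoid.*
2. *There is a large set of algebraic directions with $d(\xi)\le5$.*
3. *There is a large set of algebraic directions with $G(\xi)$ nilpotent.*

*For odd $n$ they are also equivalent to:*

4. *There is a large set of algebraic directions.*

Condition 3 covers every expression built from rational functions by arithmetic operations and nested square roots. It also covers every rational expression in radicals of rational functions.

**Theorem B.** *Let $K$ be any convex body. Each of the following implies that $K$ is an ellipsoid.*

1. *For a large set of $\xi$, some power $A_\xi^{m}$, with $m=m(\xi)$ a positive integer, is rational on $I_\xi$.*
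2. *For a large set of $\xi$, the function $\mathcal HA_\xi$ is rational on $I_\xi$.*
3. *Almost every direction is algebraic with $d(\xi)\le5$.*

**Theorem C.** *Let $K$ be any bounded measurable set of positive volume. Then $\mathcal HA_\xi$ is a polynomial on $I_\xi$ for a large set of $\xi$ if and only if $n$ is even and $K$ is an ellipsoid up to a null set.*

**Theorem D (sharpness).**

1. *For every even $n$ there is a convex body with analytic, positively curved boundary which is not an ellipsoid and for which every direction is algebraic with $d(\xi)\le6$. For almost every direction, $d(\xi)=6$ and $G(\xi)\cong S_3$.*
2. *The threshold $n-2$ in the definition of a large set cannot be lowered.*
3. *For every $n\ge4$ there is a connected, positively curved analytic hypersurface, contained in no quadric, with the following property. At each point $p$, the section of its convex hull parallel to the tangent plane at small distance $s$ has volume exactly $c(p)s^{(n-1)/2}$.*

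The main theorem of [AKRY] concerns a special class of functions of degree two. Theorems A and D(1) show that the exact range of this rigidity in even dimensions is degree at most five.

Theorem B(1) proves Agranovsky's conjecture and removes the smoothness, strict convexity and algebraicity assumptions of [A4]. Theorem A(4) contains the result of [S] quoted above, and needs neither a semialgebraic boundary nor algebraicity in $\xi$. It does not settle Arnold's problem for nonconvex bodies, where $A_\xi$ may be only piecewise analytic.

Theorem D(3) shows that the rigidity is global in $t$. It also disproves, in all odd dimensions $n\ge5$, the conjecture of [A2] that locally polynomially integrable strictly convex hypersurfaces are quadrics.

**Method.** We study the points at which *every* branch of the Cauchy transform of $A_\xi$ ramifies. A lattice argument shows that, under our hypotheses, these are exactly the two endpoints of $I_\xi$. A deformation argument shows that their elementary symmetric functions are polynomials in $\xi$. The use of moments goes back to [A1, B]. The description of the branches in Lemma 1 is classical and was developed systematically in [PRY].

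## 2. Persistent branch points

Let $A\not\equiv0$ be bounded and vanish outside $[a,b]$. Put
$$C(z)=\frac1{2\pi i}\int_a^b\frac{A(t)}{t-z}\,dt,\qquad z\notin[a,b].$$

A function holomorphic near $\infty$ is *holonomic* if it satisfies a nontrivial linear differential equation with polynomial coefficients. It then continues along all paths that avoid some finite set, and we call the results its *branches*. A point $s\in\mathbb C$ is **persistent** if no branch is single-valued in a punctured disc centred at $s$. If $C$ is holonomic, its persistent points clearly lie in $[a,b]$.

For the rest of this section, $A$ is analytic and algebraic on $(a,b)$, with degree $d$ and Galois group $G$. Fix an endpoint $s\in\{a,b\}$ and a point $t_0\in(a,b)$ very close to $s$.

Let $\Lambda$ be the additive group generated by the germs at $t_0$ of the $d$ conjugates of $A$. It is a nonzero free abelian group of finite rank. The group $G$ is the monodromy group of $A$. It acts on $\Lambda$ and permutes the conjugates transitively. Let $\tau$ denote continuation around the circle centred at $s$ that starts at $t_0$ and enters the upper half-plane first. We also write $\tau$ for the resulting element of $G$.

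**Lemma 1.** *The function $C$ is holonomic, and its persistent points lie in $\{a,b\}$. If $A\notin(\tau-1)\Lambda$, then $s$ is persistent.*

*Proof.* All derivatives of $A$ lie in $\mathbb C(t,A)$, which has finite dimension over $\mathbb C(t)$. So some nonzero differential operator $L_0$ with polynomial coefficients kills $A$ on $(a,b)$. As a distribution on $\mathbb R$, $L_0A$ is supported in $\{a,b\}$. Hence $L_1=((t-a)(t-b))^NL_0$ kills $A$ on $\mathbb R$ for large $N$.

The Cauchy transform of compactly supported distributions commutes with differentiation. It commutes with multiplication by the variable up to an additive constant. Thus $L_1C$ is a polynomial, and $C$ is holonomic.

Since $A$ is analytic, the restrictions $C_\pm$ of $C$ to the upper and lower half-planes extend holomorphically across $(a,b)$, and $C_+-C_-=A$. So no point of $(a,b)$ is persistent.

The jump formula also shows that each crossing of $(a,b)$ adds $\pm A$ to the function being continued. Hence every branch of $C$ at $t_0$ has the form $C_++v$ with $v\in\Lambda$. Since $\tau C_+=C_-$,
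$$\tau(C_++v)-(C_++v)=(\tau-1)v-A.$$
If $A\notin(\tau-1)\Lambda$, this never vanishes. ∎

**Lemma 2.** *The endpoint $s$ is persistent in each of these cases:*

1. *$\tau A=A$;*
2. *$\tau A=-A$ and $G$ is nilpotent;*
3. *$d\le5$.*

*Proof.* We use a standard fact. If $H\le G$ is a $p$-group, then
$$J_H:=\sum_{g\in H}(g-1)\Lambda\ne\Lambda.\tag{2}$$
Indeed, $H$ acts on $\operatorname{Hom}(\Lambda,\mathbb F_p)$, and the number of fixed points is divisible by $p$. So there is a nonzero fixed homomorphism, and it vanishes on $J_H$.

Suppose that $A=(\tau-1)v$ with $v\in\Lambda$. By Lemma 1 it suffices to reach a contradiction. Applying the sum of all elements of $\langle\tau\rangle$ shows that the $\tau$-orbit of $A$ has sum zero. Its length $e$ is therefore at least $2$. This settles case 1.

In case 2, let $m$ be the odd part of the order of $\tau$. Then $\tau^m$ lies in the Sylow $2$-subgroup $H$, which is normal, and
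$$(\tau^m-1)v=(1+\tau+\dots+\tau^{m-1})A=A.$$
The $G$-invariant subgroup $J_H$ thus contains $A$, and hence all its conjugates. This contradicts (2).

In case 3, suppose first that $e=d$. Then $H=\langle\tau\rangle$ has order $d\in\{2,3,4,5\}$, a prime power. The subgroup $J_H$ contains the whole $\tau$-orbit of $A$, again contradicting (2).

Now let $e<d$. The other $d-e$ conjugates sum to the trace of $A$, which is rational. No conjugate is rational, so $d-e\ge2$. As $d\le5$, one of $e$ and $d-e$ equals $2$. Thus two conjugates have a rational sum $r$. By transitivity, $w\mapsto r-w$ permutes the conjugates, and it has no fixed point. Hence $d$ is even, so $d=4$ and $e=2$.

It follows that $\tau A=-A$, the conjugates are $\pm A,\pm B$, and $\tau B=\pm B$. Consequently $A\in(\tau-1)\Lambda\subset2\Lambda$. Applying $G$ gives $\Lambda=2\Lambda$, which is impossible. ∎

## 3. Varying the direction

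For $\xi\in\mathbb R^n\setminus\{0\}$, let $A_\xi$ be the density of the image of $\chi_K\,dx$ under $x\mapsto x\cdot\xi$. It is bounded, and $A_{\lambda\xi}(t)=\lambda^{-1}A_\xi(t/\lambda)$ for $\lambda>0$. All our hypotheses are invariant under this scaling and under translations of $K$.

Call a subset of $\mathbb R^n$ **thin** if it lies in a countable union of zero sets of analytic functions, each defined and not identically zero on a connected open set. Define thin subsets of $\mathbb C^n$ in the same way with holomorphic functions.

Thin sets have dense complement, and the real points of a thin subset of $\mathbb C^n$ form a thin set. A thin subset of $\mathbb R^n$ lies in countably many smooth hypersurfaces, so it has Hausdorff dimension at most $n-1$. Therefore **the cone over a large set is not thin**. This is the only way in which largeness is used.

**Lemma 3.** *Consider countably many homogeneous linear systems. Each has finitely many unknowns, possibly infinitely many equations, and coefficients in $\mathbb C[\xi]$. Suppose that the set of real $\xi$ at which some system has a nonzero solution is not thin. Then some system has a nonzero solution over $\mathbb C[\xi]$.*

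*Proof.* One of the systems, say with $N$ unknowns, has nonzero solutions on a non-thin set. Its $N\times N$ minors vanish there, hence identically. So it has a nonzero solution over $\mathbb C(\xi)$, and we clear denominators. ∎

**Proposition 4.** *Let $E\subset\mathbb R^n\setminus\{0\}$ be a non-thin set of algebraic directions.*

1. *The function $h$ is analytic on an open set $O\subset\mathbb R^n\setminus\{0\}$ with thin complement.*
2. *Suppose that both endpoints of $I_\xi$ are persistent for every $\xi\in E$. Then, after a translation of $K$, there is a nonzero positive semidefinite quadratic form $\Delta$ with $h\ge\sqrt\Delta$ on $\mathbb R^n$. Moreover, for all $\xi\in E$ outside a thin set, $h=\sqrt\Delta>0$ near $\xi$ and near $-\xi$.*

*Proof.* **Step 1: one equation for all directions.** Let $K\subset\{|x|\le\rho\}$. For $\xi\in\mathbb C^n$ and $|z|>\rho|\xi|$, put
$$C_\xi(z)=\frac1{2\pi i}\int_K\frac{dx}{x\cdot\xi-z}=-\frac1{2\pi i}\sum_{k\ge0}\frac{M_k(\xi)}{z^{k+1}},\qquad M_k(\xi)=\int_K(x\cdot\xi)^k\,dx.$$
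The $M_k$ are polynomials. For real $\xi\neq0$, $C_\xi$ is the Cauchy transform of $A_\xi$.

Comparing Laurent coefficients turns the equation $\sum_{i,j\le N}c_{ij}z^i\partial_z^jC_\xi=0$ into a linear system as in Lemma 3. By Lemmas 1 and 3 there are polynomials $p_j$, with $p_r\neq0$, such that
$$\sum_{j=0}^rp_j(\xi,z)\,\partial_z^jC_\xi(z)=0\qquad\text{for all }\xi\in\mathbb C^n.\tag{3}$$

Remove from $\mathbb C^n$ the origin, the zeros of the leading coefficient of $p_r$ in $z$, and the zeros of the discriminant of its squarefree part. The remaining set $X$ is connected and Zariski open, and
$$Z=\{(\xi,s)\in X\times\mathbb C:\ p_r(\xi,s)=0\}\longrightarrow X$$
is a finite unramified holomorphic covering. Let $S(\xi)$ be its fibre. For $\xi\in X$, the function $C_\xi$ continues along all paths avoiding $S(\xi)$. Its set $\Sigma(\xi)$ of persistent points satisfies
$$\Sigma(\xi)\subset S(\xi)\cap\{|z|\le\rho|\xi|\}.\tag{4}$$

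**Step 2: proof of part 1.** Let $O=X\cap\mathbb R^n$ and $\xi\in O$. If $h(\xi)\notin S(\xi)$, then (3) extends $C_\xi$ holomorphically from a slit disc about $h(\xi)$ to the whole disc. But $C_\xi(t+i\varepsilon)-C_\xi(t-i\varepsilon)$ is the Poisson integral of $A_\xi$, and tends to $A_\xi$ in $L^1$. So $A_\xi$ would vanish near $h(\xi)$, contrary to the definition of $h$.

Hence $h(\xi)\in S(\xi)$. Being continuous, $h$ locally coincides with one sheet of $Z$, so it is analytic on $O$.

**Step 3: persistence propagates along $Z$.** Fix $\xi_1\in X$ and disjoint closed discs $B_j$ centred at the points of $S(\xi_1)$. Choose a ball $V\subset X$ about $\xi_1$ so small that each sheet $s_j(\xi)$ stays in the interior of $B_j$. Then
$$\Omega=\mathbb C\setminus\bigcup_j\operatorname{int}B_j$$
is a deformation retract of $\mathbb C\setminus S(\xi)$ for every $\xi\in V$. Fix $z_*\in\Omega$ with $|z_*|>\rho\sup_V|\xi|$. Fix also an index $j$ and a point $z_j\in\partial B_j$.

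Let $\gamma$ be one of the countably many homotopy classes of paths in $\Omega$ from $z_*$ to $z_j$. Continue $C_\xi$ along $\gamma$, and consider the change in this germ after one turn around $\partial B_j$. This change solves (3). Let $\Gamma_\gamma(\xi)\in\mathbb C^r$ be its vector of derivatives of orders $0,\dots,r-1$ at $z_j$.

Solutions of linear differential equations depend holomorphically on parameters and initial data, so $\Gamma_\gamma$ is holomorphic on $V$. By definition,
$$s_j(\xi)\in\Sigma(\xi)\iff\Gamma_\gamma(\xi)\ne0\ \text{ for every }\gamma.$$
The sheet $s_j$ over $V$ is therefore of one of two types:

* some $\Gamma_\gamma$ vanishes identically, and $s_j(\xi)\notin\Sigma(\xi)$ for all $\xi\in V$;
* no $\Gamma_\gamma$ vanishes identically, and $s_j(\xi)\in\Sigma(\xi)$ for all $\xi\in V$ outside a thin set.

Such sheets form an open cover of $Z$. Sheets of different types cannot meet, since thin sets have empty interior. So the union $Z'$ of the sheets of the second type is open and closed in $Z$. It is thus a covering of $X$ of some degree $\delta\ge0$, and
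$$Q(\xi,t)=\prod_{(\xi,s)\in Z'}(t-s)$$
has coefficients holomorphic on $X$. Countably many balls $V$ cover $X$. Hence, for $\xi$ outside a thin set, the roots of $Q(\xi,\cdot)$ are simple and are exactly the points of $\Sigma(\xi)$.

By (4) and continuity, the coefficient of $t^{\delta-k}$ is bounded by a constant times $|\xi|^k$ on $X$. By Riemann's extension theorem it is entire. By Cauchy's estimates it is a homogeneous polynomial of degree $k$.

**Step 4: proof of part 2.** For $\xi\in E\cap X$, Lemma 1 and the hypothesis give $\Sigma(\xi)=\{a(\xi),b(\xi)\}$. So $\delta=2$ and
$$Q(\xi,t)=(t-\ell(\xi))^2-\Delta(\xi),$$
with $\ell$ linear and $\Delta$ quadratic.

For real $\xi$ outside a thin set, the roots of $Q(\xi,\cdot)$ are persistent, so they lie in $[a(\xi),b(\xi)]$. By continuity they lie there for all real $\xi$. Thus $\ell$ is real and $\Delta\ge0$. Translate $K$ so that $\ell=0$. Then $h\ge\sqrt\Delta$ everywhere, and $h(\pm\xi)=\sqrt{\Delta(\xi)}>0$ for $\xi\in E$ outside a thin set.

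Finally, $h^2-\Delta$ is analytic on $O$. Its zeros in those components of $O$ where it is not identically zero form a thin set. Discard from $E$ this set, the complement of $O$, and their reflections in the origin. For the remaining $\xi$ we have $h=\sqrt\Delta$ near $\pm\xi$. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Let $K$ be a compact $C^1$ domain, and let $h$ be analytic on an open set $O\subset\mathbb R^n\setminus\{0\}$. For $\xi\in O$ outside a thin set:*

1. *$\nabla^2h(\xi)$ has rank $n-1$;*
2. *$\nabla h(\xi)$ is the unique maximum point of $x\cdot\xi$ on $K$, and $\nabla h$ maps small neighbourhoods of $\xi$ onto neighbourhoods of this point in $\partial K$;*
3. *$A_\xi(h(\xi)-s)=s^{(n-1)/2}g(s)$ for small $s>0$, with $g$ analytic at $0$.*

*Proof.* Where $h$ is differentiable, $\nabla h(\xi)$ is the unique maximum point of $x\cdot\xi$ on $K$. The outer unit normal of $\partial K$ there is $\xi/|\xi|$. Hence $\nabla h$ takes different values on different rays. By the constant rank theorem, $\nabla^2h$ cannot have rank at most $n-2$ throughout an open set. By homogeneity its rank is at most $n-1$. So the rank equals $n-1$ outside a thin set.

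At such a point, $\nabla h$ maps a small piece of the sphere through $\xi$ onto an analytic hypersurface contained in $\partial K$. This hypersurface is open in $\partial K$ by invariance of domain. Its Gauss map inverts the parametrization, so its curvature is nonzero.

Up to a constant factor, $A_\xi(h(\xi)-s)$ is therefore the volume of $\{\varphi\le s\}\subset\mathbb R^{n-1}$, where $\varphi$ is an analytic germ with a nondegenerate minimum of value $0$. By the analytic Morse lemma this volume equals
$$s^{(n-1)/2}\int_{|u|\le1}J(\sqrt s\,u)\,du$$
with $J$ analytic. The integral is an even analytic function of $\sqrt s$, so it is analytic in $s$. ∎

*Proof of Theorem A.* By (1), ellipsoids satisfy all the conditions. Conversely, assume condition 2, 3 or 4, and let $E$ be the cone over the given large set.

By Proposition 4(1), after discarding a thin set we may apply Lemma 5 at $\pm\xi$ for all $\xi\in E$. It gives $\tau A_\xi=(-1)^{n-1}A_\xi$ at both endpoints. By Lemma 2, both endpoints are persistent.

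Apply Proposition 4(2). After a translation and the removal of another thin set, $h=\sqrt\Delta$ near $\pm\xi$ for every $\xi\in E$. The Hessian of $\sqrt\Delta$ has rank $\operatorname{rank}\Delta-1$, so $\Delta$ is positive definite. Let $\mathcal E$ be the ellipsoid with support function $\sqrt\Delta$.

Fix $\xi\in E$. By Lemma 5(2), the boundaries of $K$ and $\mathcal E$ coincide near their common unique support point $\nabla h(\xi)$. The two sets lie on the same side of this hypersurface. Their section functions in direction $\xi$ therefore agree near $b(\xi)$. Both are analytic on the same interval $I_\xi$ and vanish outside it, so they agree everywhere.

Since $\widehat{\chi_K}(\xi)=\int e^{-it}A_\xi(t)\,dt$, the entire function $\widehat{\chi_K}-\widehat{\chi_{\mathcal E}}$ vanishes on the non-thin set $E$. It vanishes identically, and $K=\mathcal E$. ∎

## 5. Proof of Theorem B

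The next lemma replaces smoothness. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

**Lemma 6.** *Let $K$ be a convex body. Suppose that $h$ is analytic near $\xi$ and that $\nabla^2h$ has constant rank $k$ there. Then*
$$A_\xi(h(\xi)-s)\asymp s^{\,n-1-k/2}\qquad(s\to0^+).$$

*Proof.* After an affine change of coordinates and a rescaling of $\xi$, assume that $\xi=e_n$, the support point is $0$, and $-e_n\in\operatorname{int}K$. Put $g(y)=h(y,1)$ for $y\in\mathbb R^{n-1}$. Then $g$ is convex, $g\ge0=g(0)$, and $g(y)\ge\varepsilon|y|-1$ for some $\varepsilon>0$. By homogeneity of $h$, the Hessian $\nabla^2g$ has rank $k$ near $0$.

The set $\{g=0\}=\{\nabla g=0\}$ is convex. By the constant rank theorem, near $0$ it is a manifold with tangent space $W=\ker\nabla^2g(0)$. So it coincides with $W$ near $0$. Write $y=y'+y''$ with $y'\in W^\perp$ and $y''\in W$. Taylor's formula in $y'$ gives $g(y)\asymp|y'|^2$ near $0$.

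For $0<s\le\frac12$, the convex sets $N_s=\{g\le s\}$ contain $0$ and are uniformly bounded. A fixed homothety therefore shrinks them into the neighbourhood where this estimate holds. So $N_s$ lies between two fixed multiples of $\{|y'|\le\sqrt s,\ |y''|\le1\}$, and its polar satisfies
$$\operatorname{vol}_{n-1}(N_s^\circ)\asymp s^{-k/2}.$$
It now suffices to show that $K_s=\{z:(z,-s)\in K\}$ satisfies
$$\tfrac s2N_s^\circ\subset K_s\subset2sN_s^\circ.$$

If $z\in K_s$, then $z\cdot y\le g(y)+s\le2s$ for $y\in N_s$. This is the right inclusion.

Let $z\in sN_s^\circ$. For $y\in N_s$ we have $z\cdot y\le s$. For $y\notin N_s$, convexity gives $sy/g(y)\in N_s$, so $z\cdot y\le g(y)$. Thus $(z,-s)\cdot(y,1)\le h(y,1)$ for all $y$. By the separation theorem, the ray $\{(z,u):u\ge-s\}$ meets $K$, necessarily at a point with $-s\le u\le0$. The midpoint of this point and $(0,-2s-u)\in K$ is $(z/2,-s)$. This is the left inclusion. ∎

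We also use that, by Brunn's theorem, $\log A_\xi$ is finite and concave on $I_\xi$. In particular it is locally Lipschitz there.

*Proof of B(1).* Let $E$ be a non-thin set on which $A_\xi^m=R_\xi$ is rational. The function $R_\xi$ has no zeros or poles in $I_\xi$. So $\xi$ is algebraic and $G(\xi)$ is cyclic.

By Proposition 4(1), after discarding a thin set we may apply Lemma 6 at $\pm\xi$ for all $\xi\in E$. At each endpoint $s$ we get $A_\xi\asymp|t-s|^\alpha$, with $2\alpha$ a positive integer. Since $A_\xi^m$ is rational, $A_\xi$ is $|t-s|^\alpha$ times a function analytic at $s$. Hence $\tau A_\xi=\pm A_\xi$, and both endpoints are persistent by Lemma 2.

By Proposition 4(2) we may assume that
$$\pm\sqrt{\Delta(\xi)}\in[a(\xi),b(\xi)]\ \text{ for all }\xi,\qquad I_\xi=\big(-\sqrt{\Delta(\xi)},\sqrt{\Delta(\xi)}\big)\ \text{ for }\xi\in E.\tag{5}$$
It remains to extend the last equality to all directions.

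For $\xi\in E$, the function $A_\xi$ is absolutely continuous on $\mathbb R$, and $A_\xi'/A_\xi=R_\xi'/(mR_\xi)$ on $I_\xi$. So it satisfies a nontrivial equation $pA_\xi'=qA_\xi$ on $\mathbb R$, with $p,q$ polynomials in $t$.

A compactly supported distribution vanishes if and only if all its moments vanish. The moments of $pA_\xi'-qA_\xi$ are linear in the coefficients of $p$ and $q$, with coefficients that are constant multiples of the $M_k(\xi)$. Lemma 3 therefore gives $p,q\in\mathbb C[\xi,t]$, not both zero, such that
$$p(\xi,t)A_\xi'=q(\xi,t)A_\xi\qquad\text{in }\mathcal D'(\mathbb R),\text{ for every real }\xi\ne0.$$
Clearly $p\ne0$. Write $q/p=q_1/p_1$ with $p_1,q_1$ coprime in $\mathbb C[\xi,t]$.

For $\xi$ outside a thin set, $p(\xi,\cdot)\not\equiv0$ and the polynomials $p_1(\xi,\cdot)$ and $q_1(\xi,\cdot)$ are coprime. For such $\xi$ we have $A_\xi'/A_\xi=q_1/p_1$ on $I_\xi$. The left side is locally bounded, so
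$$p_1(\xi,\cdot)\text{ has no zero in }I_\xi.\tag{6}$$

If in addition $\xi\in E$, then $q_1/p_1=R_\xi'/(mR_\xi)$. This function has poles at $\pm\sqrt{\Delta(\xi)}$, because $R_\xi$ vanishes there. So the remainder of $p_1$ on division by $t^2-\Delta(\xi)$ vanishes for a non-thin set of $\xi$. Its coefficients are polynomials in $\xi$, and hence $t^2-\Delta$ divides $p_1$.

By (5) and (6), for $\xi$ outside a thin set the two distinct numbers $\pm\sqrt{\Delta(\xi)}$ are the endpoints of $I_\xi$. By continuity, $h=\sqrt\Delta$. Since $K$ has interior points, it is an ellipsoid. ∎

*Proof of B(2).* Let $\mathcal HA_\xi=R=R_1/R_2$ on $I_\xi$, with $R_1,R_2$ polynomials. As $A_\xi$ is locally Lipschitz on $I_\xi$, Plemelj's formulas show that $2C_\xi$ has continuous boundary values $\pm A_\xi+iR$ there. Hence
$$\Phi=(2R_2C_\xi-iR_1)^2$$
has the boundary value $R_2^2A_\xi^2$ from both sides. It extends holomorphically to $\mathbb C\setminus\{a,b\}$.

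Since $A_\xi$ is bounded, $|C_\xi(z)|\le c\,(1+|\log|\operatorname{Im}z||)$. So $\Phi$ is locally square integrable in the plane, and its singularities at $a$ and $b$ are removable. It has polynomial growth, so it is a polynomial. Thus $A_\xi^2$ is rational on $I_\xi$, and B(1) applies. ∎

*Proof of B(3).* By Lemma 2(3) and Proposition 4(2), after a translation $h=\sqrt\Delta$ almost everywhere, hence everywhere. ∎

## 6. Proof of Theorem C

Let $T_k$ and $U_k$ be the Chebyshev polynomials of the first and second kinds. Put $u_k(t)=\sqrt{1-t^2}\,U_k(t)\chi_{(-1,1)}(t)$. We use the classical formula $\mathcal Hu_k=T_{k+1}$ on $(-1,1)$. Together with (1), it proves the "if" part.

For the converse, note that $\{u_k\}_{k\ge0}$ and $\{T_{k+1}\}_{k\ge0}$ are orthogonal systems with equal norms in $L^2\big((-1,1),dt/\sqrt{1-t^2}\big)$. The first system is complete.

Rescale $I_\xi$ to $(-1,1)$ and expand the bounded function $A_\xi$ as $\sum c_ku_k$. The series also converges in $L^2(\mathbb R)$, so $\mathcal HA_\xi=\sum c_kT_{k+1}$ on $(-1,1)$. If this is a polynomial, only finitely many $c_k$ are nonzero. Hence there are an integer $N$ and a non-thin set $E$ on which
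$$A_\xi(t)=\sqrt{(b-t)(t-a)}\,P_\xi(t)\quad(t\in I_\xi),\qquad \deg P_\xi\le N.$$
These directions are algebraic of degree two. By Lemma 2 and Proposition 4, we may assume that $b=-a=\sqrt\Delta$ on $E$. Orthogonality then gives
$$\int_K\Delta(\xi)^{k/2}\,U_k\!\Big(\frac{x\cdot\xi}{\sqrt{\Delta(\xi)}}\Big)\,dx=0\qquad(k>N,\ \xi\in E).\tag{7}$$
Since $U_k$ has the parity of $k$, the left side is a polynomial in $\xi$. So (7) holds whenever $\Delta(\xi)>0$.

For any such $\xi$, choose $\sum_{k\le N}c_k(\xi)u_k(t/\sqrt\Delta)$ to have the same integrals as $A_\xi$ against $U_k(t/\sqrt\Delta)$ for $k\le N$. By (7), these two compactly supported functions have the same moments, so they coincide. It follows that $h=\sqrt\Delta$ on the dense set $\{\Delta>0\}$, and hence everywhere. As $K$ has positive volume, $\Delta$ is positive definite.

After a linear change of coordinates, $\Delta=|\xi|^2$. Then $K$ lies in the unit ball up to a null set, and
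$$A_\xi=\sum_{k\le N}c_k(\xi)u_k\qquad(\xi\in S^{n-1}),$$
where the coefficients $c_k(\xi)=\frac2\pi\int_KU_k(x\cdot\xi)\,dx$ are continuous.

The Radon inversion formula, in the sense of distributions, reads
$$\chi_K(x)=\frac{1}{2(2\pi)^{n-1}}\int_{S^{n-1}}\big(|\partial_t|^{n-1}A_\xi\big)(x\cdot\xi)\,d\xi.$$
Here $|\partial_t|^{n-1}$ equals $\pm\partial_t^{n-1}$ for odd $n$ and $\pm\partial_t^{n-1}\mathcal H$ for even $n$. In both cases $|\partial_t|^{n-1}u_k$ is smooth on $(-1,1)$.

So $\chi_K$ agrees almost everywhere in the open unit ball with a continuous function. That function takes only the values $0$ and $1$ and is not identically zero, so it equals $1$. Thus $K$ is the ball up to a null set. Finally, (1) shows that $(1-t^2)^{(n-2)/2}$ is a polynomial, so $n$ is even. ∎

## 7. Proof of Theorem D

**1. Degree six.** Let $n$ be even, put $\phi(u)=(1-u^2)(1+u/4)$, and let
$$K=\{(x,u)\in\mathbb R^{n-1}\times[-1,1]:\ |x|^2\le\phi(u)\}.$$
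Since $\phi''<0$ for $u>-4/3$, the body $K$ is convex, with analytic and positively curved boundary. It is not an ellipsoid, because $\phi$ is not quadratic.

In the two axial directions, $A_\xi^2$ is a polynomial. By symmetry, any other direction may be taken to be $\xi=(\sigma e_1,\nu)$ with $\sigma>0$. Put
$$\psi_t(u)=\phi(u)-(t-\nu u)^2/\sigma^2.$$
For $t\in I_\xi$, this cubic is strictly concave on $[-1,1]$, positive somewhere there, and nonpositive at $\pm1$. So it has two simple roots $u_1(t)<u_2(t)$ in $[-1,1]$, and they depend analytically on $t$. By Fubini's theorem,
$$A_\xi(t)=\frac{\kappa_{n-2}}{\sigma}\int_{u_1(t)}^{u_2(t)}\psi_t(u)^{(n-2)/2}\,du,$$
where $\kappa_j$ is the volume of the unit $j$-ball and $\kappa_0=1$.

As $n$ is even, $A_\xi$ is a polynomial in $t,u_1,u_2$. It is thus analytic and lies in the splitting field of a cubic over $\mathbb C(t)$. Hence $d(\xi)\le6$. By Theorem A, $d(\xi)=6$ for almost every $\xi$. For such $\xi$, the function $A_\xi$ generates the splitting field, and $G(\xi)\cong S_3$.

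**2. The set of directions.** Let $K$ be the image of the unit ball under $(x',x_n)\mapsto(x',x_n+\varepsilon|x'|^2)$. For small $\varepsilon>0$ it is a convex body with analytic boundary. It is not an ellipsoid, since the midpoints of its vertical chords do not lie in a hyperplane. Yet it has the same section function as the ball for every $\xi\perp e_n$, and these directions form a set of dimension $n-2$.

**3. The local problem.** For $n\ge4$, let $M\subset\mathbb R^n$ be the graph of
$$f(x,u,w)=\frac{|x|^2}{u}+u^2+|w|^2,\qquad x\in\mathbb R^2,\ u>0,\ w\in\mathbb R^{n-4}.$$
It is a smooth open piece of the irreducible cubic $uz=|x|^2+u^3+u|w|^2$, so it lies in no quadric.

Let $l$ be the affine function tangent to $f$ at $(x_0,u_0,w_0)$, and put $v=(u-u_0,w-w_0)\in\mathbb R^{n-3}$. Direct expansion gives
$$f-l=\frac{|x-ux_0/u_0|^2}{u}+|v|^2.$$
In particular, the Hessian of $f$ is positive definite everywhere.

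For $0<s<u_0^2$, the set $\{f-l\le s\}$ is a compact convex subset of $\{u>0\}$. It is the projection of the section of the convex hull of $M$ by the hyperplane $z=l+s$. Integrating first in $x$, we find that its volume is
$$\pi\int_{|v|^2\le s}(u_0+v_1)(s-|v|^2)\,dv=c_nu_0\,s^{(n-1)/2},$$
because the term containing $v_1$ is odd. The volume of the section is a constant multiple of this, and its distance from the tangent plane is a constant multiple of $s$. Both constants depend only on the point of tangency. ∎

## References

[A1] M. Agranovsky, *On polynomially integrable domains in Euclidean spaces*, in: Complex Analysis and Dynamical Systems, Birkhäuser, 2018, 1–21; arXiv:1701.05551.

[A2] M. Agranovsky, *Locally polynomially integrable surfaces and finite stationary phase expansions*, J. Anal. Math. 141 (2020); arXiv:1901.03976.

[A3] M. Agranovsky, *Domains with radical-polynomial X-ray transform*, arXiv:2102.12275.

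[A4] M. Agranovsky, *Convex bodies with algebraic section volume functions*, arXiv:2409.19373.

[ABKVY] M. Agranovsky, J. Boman, A. Koldobsky, V. Vassiliev, V. Yaskin, *Algebraically integrable bodies and related properties of the Radon transform*, arXiv:2212.07510.

[AKRY] M. Agranovsky, A. Koldobsky, D. Ryabogin, V. Yaskin, *An analog of polynomially integrable bodies in even-dimensional spaces*, arXiv:2211.12693.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[B] J. Boman, *A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case*, J. Geom. Anal. 31 (2021); arXiv:1910.01725.

[KMY] A. Koldobsky, A. Merkurjev, V. Yaskin, *On polynomially integrable convex bodies*, Adv. Math. 320 (2017), 876–886.

[PRY] F. Pakovich, N. Roytvarf, Y. Yomdin, *Cauchy type integrals of algebraic functions*, arXiv:math/0312353.

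[S] J. Shan, *Algebraically integrable smooth convex bodies*, arXiv:2610.19660 (2026).
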